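# A short proof of Sun's congruence for generalized Legendre polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_n(a,x)=\sum_{k=0}^n\binom ak\binom{-1-a}k(\frac{1-x}2)^k$. Zhi-Hong Sun proved that $P_{p-1}(a,x)\equiv(-1)^{\langle a\rangle_p}P_{p-1}(a,-x)\pmod{p^2}$ for every odd prime $p$ and every rational $p$-integer $a$, where $\langle a\rangle_p\in\{0,1,\ldots,p-1\}$ is the residue of $a$. We obtain this by reading off one leading coefficient in Legendre's differential equation modulo $p^2$. The proof quotes no hypergeometric identity and no property of the classical Legendre polynomials. It also gives the exact power of $p$ for which the congruence holds.

## 1. Introduction

The generalized Legendre polynomials of Zhi-Hong Sun [S2] are

$$P_n(a,x)=\sum_{k=0}^n\binom ak\binom{-1-a}k\Big(\frac{1-x}2\Big)^k\qquad(n=0,1,2,\ldots).\tag{1.1}$$

If $m$ is an integer with $0\le m\le n$, then $P_n(m,x)$ and $P_n(-1-m,x)$ both equal the Legendre polynomial $P_m(x)$. This polynomial has the classical symmetry

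$$P_m(x)=(-1)^mP_m(-x).\tag{1.2}$$

For primes $p>3$, the congruences

$$\begin{aligned}
\sum_{k=0}^{p-1}\frac{\binom{2k}k^2}{16^k}&\equiv\Big(\frac{-1}p\Big),&
\sum_{k=0}^{p-1}\frac{\binom{2k}k\binom{3k}k}{27^k}&\equiv\Big(\frac{-3}p\Big),\\
\sum_{k=0}^{p-1}\frac{\binom{2k}k\binom{4k}{2k}}{64^k}&\equiv\Big(\frac{-2}p\Big),&
\sum_{k=0}^{p-1}\frac{\binom{3k}k\binom{6k}{3k}}{432^k}&\equiv\Big(\frac{-1}p\Big)\pmod{p^2}
\end{aligned}\tag{1.3}$$

were predicted by Rodriguez-Villegas [RV] and established by Mortenson [M1, M2]. The right sides are Legendre symbols, and the left sides are the values $P_{p-1}(a,-1)$ at $a=-\frac12,-\frac13,-\frac14,-\frac16$.

Throughout, $\mathbb Z_p$ is the ring of rational numbers with denominator prime to $p$. For $a\in\mathbb Z_p$, we write $\langle a\rangle_p$ for the element of $\{0,1,\ldots,p-1\}$ congruent to $a$ modulo $p$. Congruences between polynomials are coefficientwise. The main theorem of [S2], Theorem 2.2 there, contains (1.3). It states that for every odd prime $p$ and every $a\in\mathbb Z_p$,

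$$P_{p-1}(a,x)\equiv(-1)^{\langle a\rangle_p}P_{p-1}(a,-x)\pmod{p^2}.\tag{1.4}$$

Sun's proof derives a three-term recurrence in $a$, evaluates $P_{p-1}(a,x)$ modulo $p^2$ when $\langle a\rangle_p$ is $0$ or $1$, and then uses induction. Ni and Pan [NP] proved a $q$-analogue by repeated use of the $q$-Chu–Vandermonde sum. Mao and Pan [MP] interpreted (1.4) as a $p$-adic form of a transformation of Pfaff.

The shortest earlier approach known to us uses two terminating specializations. Guo [G, Theorem 1.3] applied it to a $q$-analogue of (1.4), and Pan, Tauraso and Wang [PTW, Section 2] applied it to the case $x=-1$. For (1.4) itself it has two stages.

1. One proves or quotes (1.2), which is not visible from (1.1) and amounts to a family of Chu–Vandermonde evaluations. It shows that (1.4) is an equality at $a=m$ and $a=m-p$, for $0\le m<p$.
2. One treats $a$ as a variable and passes from these two points to their whole residue class, by polynomial divisibility or Taylor expansion.

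Our proof needs neither stage. We keep $a$ fixed and observe that $P_{p-1}(a,x)$ satisfies Legendre's equation modulo $p^2$. Hence so does the difference of the two sides of (1.4). A nonzero solution of degree less than $p$ must have degree of the same parity as $\langle a\rangle_p$, and the difference has no terms of that parity.

This is the familiar way of deducing (1.2) from the differential equation, carried out over $\mathbb Z/p^2\mathbb Z$. So the whole of (1.4) takes about as much work as the first stage above, and the second stage disappears.

Section 2 contains the proof and the principal consequences of (1.4). In Section 3 the same argument gives the best possible modulus.

## 2. The symmetry of $P_{p-1}(a,x)\pmod{p^2}$

For a fixed $a$, put

$$c_k=\binom ak\binom{-1-a}k\qquad\text{and}\qquad Lf=\big((x^2-1)f'\big)'-a(a+1)f.$$

Since $k(k+1)-a(a+1)=(k-a)(k+1+a)$, we have

$$Lx^k=(k-a)(k+1+a)x^k-k(k-1)x^{k-2}.\tag{2.1}$$

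In particular, $L$ commutes with the substitution $x\mapsto-x$.

**Lemma 2.1.** *For every integer $n\ge1$,*

$$LP_{n-1}(a,x)=n^2c_n\Big(\frac{1-x}2\Big)^{n-1}.$$

*Proof.* In the variable $u=\frac{1-x}2$ we have $Lf=\frac d{du}\big((u^2-u)\frac{df}{du}\big)-a(a+1)f$, so

$$Lu^k=(k-a)(k+1+a)u^k-k^2u^{k-1}.$$

The definition of $c_k$ gives $(k-a)(k+1+a)c_k=(k+1)^2c_{k+1}$. Therefore

$$L(c_ku^k)=(k+1)^2c_{k+1}u^k-k^2c_ku^{k-1},$$

and the sum over $0\le k\le n-1$ telescopes. ∎

**Theorem 2.1** (Sun). *If $p$ is an odd prime and $a\in\mathbb Z_p$, then in $\mathbb Z_p[x]$*

$$P_{p-1}(a,x)\equiv(-1)^{\langle a\rangle_p}P_{p-1}(a,-x)\pmod{p^2}.$$

*Equivalently, with $x$ replaced by $1-2x$,*

$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\big(x^k-(-1)^{\langle a\rangle_p}(1-x)^k\big)\equiv0\pmod{p^2}.\tag{2.2}$$

*Proof.* Set $m=\langle a\rangle_p$ and

$$G(x)=P_{p-1}(a,x)-(-1)^mP_{p-1}(a,-x).$$

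Then $G\in\mathbb Z_p[x]$, because $p\nmid k!$ for $k<p$. Moreover, $G$ contains only powers $x^d$ with $0\le d<p$ and $d\not\equiv m\pmod2$. In

$$p^2c_p=\frac1{(p-1)!^2}\prod_{j=0}^{p-1}(a-j)\prod_{j=0}^{p-1}(-1-a-j)\tag{2.3}$$

each product has a factor divisible by $p$. Lemma 2.1 therefore gives $LP_{p-1}(a,x)\equiv0\pmod{p^2}$. As $L$ commutes with $x\mapsto-x$, also $LG\equiv0\pmod{p^2}$.

Suppose that $G\not\equiv0\pmod{p^2}$, and let $gx^d$ be its highest term with $p^2\nmid g$. By (2.1), the coefficient of $x^d$ in $LG$ yields

$$(d-a)(d+1+a)\,g\equiv0\pmod{p^2}.$$

So $p$ divides $d-a$ or $d+1+a$, which means that $d=m$ or $d=p-1-m$. Since $p$ is odd, both values have the parity of $m$, a contradiction. ∎

**Remark 2.1.** As recorded in [S2], the case $a=-\frac12$ goes back to [S1], and the cases $a=-\frac13,-\frac14,-\frac16$ are due to Zhi-Wei Sun [Su].

The use of differential equations for truncated hypergeometric series is old; see Igusa [I]. The argument closest to ours that we know is in Beukers and Delaygue [BD, Section 3]. They deduce a symmetry modulo $p$ of a truncated series under $z\mapsto1/z$ from the symmetry of its equation. A differential equation with a divisible error term also appears in the recent preprint [E], for Rodriguez-Villegas congruences modulo $p^3$. What makes the proof above work is that $(d-a)(d+1+a)$ is a unit for every $d<p$ of the wrong parity, so no precision is lost modulo $p^2$.

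**Corollary 2.1.** *Under the hypotheses of Theorem 2.1,*

$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\equiv(-1)^{\langle a\rangle_p}\pmod{p^2}.$$

*In particular, (1.3) holds for all primes $p>3$.*

*Proof.* Evaluate (2.2) at $x=1$. For $p>3$ and $e\in\{2,3,4,6\}$ we have $p\equiv\pm1\pmod e$, so $\langle-1/e\rangle_p$ is $\lfloor p/e\rfloor$ or $p-1-\lfloor p/e\rfloor$. The sign at $a=-1/e$ is thus $(-1)^{\lfloor p/e\rfloor}$. For $e=2,3,4,6$ this equals $(\frac{-1}p),(\frac{-3}p),(\frac{-2}p),(\frac{-1}p)$ respectively. ∎

**Corollary 2.2.** *Under the same hypotheses, any $f(0),\ldots,f(p-1)\in\mathbb Z_p$ satisfy*

$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\Big(f(k)-(-1)^{\langle a\rangle_p}\sum_{j=0}^k\binom kj(-1)^jf(j)\Big)\equiv0\pmod{p^2}.$$

*Proof.* Apply to (2.2) the $\mathbb Z_p$-linear map that sends $x^j$ to $f(j)$ for $0\le j<p$. ∎

**Corollary 2.3.** *If in addition $\langle a\rangle_p$ is odd, then*

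$$\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\frac1{2^k}\equiv\sum_{k=0}^{p-1}\binom ak\binom{-1-a}k\binom{2k}k\frac1{4^k}\equiv0\pmod{p^2}.$$

*Proof.* By Corollary 2.2 it suffices to check that $\sum_{j=0}^k\binom kj(-1)^jf(j)=f(k)$ for the two sequences involved. For $f(k)=2^{-k}$ this is the binomial theorem. For

$$f(k)=\binom{2k}k4^{-k}=\frac2\pi\int_0^{\pi/2}\sin^{2k}\theta\,d\theta,$$

the sum equals $\frac2\pi\int_0^{\pi/2}\cos^{2k}\theta\,d\theta=f(k)$. ∎

**Remark 2.2.** Corollaries 2.1–2.3 are the congruences (1.8)–(1.11) of [S2].

## 3. The symmetry of $P_{p-1}(a,x)\pmod{p^r}$

**Theorem 3.1.** *Let $p$ be an odd prime and $r\ge1$ an integer. Write $a\in\mathbb Z_p$ as $a=m+pt$ with $m=\langle a\rangle_p$. Then*

$$P_{p-1}(a,x)\equiv(-1)^mP_{p-1}(a,-x)\pmod{p^r}$$

*holds in $\mathbb Z_p[x]$ if and only if $p^2t(t+1)\equiv0\pmod{p^r}$.*

*Proof.* The only factors in (2.3) divisible by $p$ are $a-m=pt$ and $-1-a-(p-1-m)=-p(t+1)$. Thus $p^2c_p$ is $p^2t(t+1)$ times a unit of $\mathbb Z_p$. With $G$ as before, Lemma 2.1 gives

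$$LG=p^2c_p\Big(\Big(\frac{1-x}2\Big)^{p-1}-(-1)^m\Big(\frac{1+x}2\Big)^{p-1}\Big).\tag{3.1}$$

If $p^r\mid p^2c_p$, then $LG\equiv0\pmod{p^r}$. The last paragraph of the proof of Theorem 2.1, with $p^r$ in place of $p^2$, shows that $G\equiv0\pmod{p^r}$.

Conversely, if $G\equiv0\pmod{p^r}$, then $LG\equiv0\pmod{p^r}$. Evaluating (3.1) at $x=-1$ gives $p^r\mid p^2c_p$. ∎

**Remark 3.1.** The "if" part can also be obtained by the two-point method of [G] and [PTW]. For $t=0$ every $r$ is allowed, so $G=0$. Thus the classical identity (1.2), which that method takes as input, is here a special case of the conclusion.

## References

Theorem, section and equation numbers refer to the arXiv versions where these are listed.

[BD] F. Beukers and E. Delaygue, *Some supercongruences of arbitrary length*, arXiv:1805.02467.

[E] *Explicit Rodriguez–Villegas supercongruences via deformations of Apéry sequence*, preprint, arXiv:2612.09118.

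[G] V. J. W. Guo, *Some $q$-congruences with parameters*, Acta Arith. 190 (2019), 381–393; arXiv:1804.10963.

[I] J. Igusa, *Class number of a definite quaternion with prime discriminant*, Proc. Nat. Acad. Sci. U.S.A. 44 (1958), 312–314.

[MP] G.-S. Mao and H. Pan, *$p$-adic analogues of hypergeometric identities*, arXiv:1703.01215.

[M1] E. Mortenson, *A supercongruence conjecture of Rodriguez-Villegas for a certain truncated hypergeometric function*, J. Number Theory 99 (2003), 139–147.

[M2] E. Mortenson, *Supercongruences between truncated ${}_2F_1$ hypergeometric functions and their Gaussian analogs*, Trans. Amer. Math. Soc. 355 (2003), 987–1007.

[NP] H.-X. Ni and H. Pan, *Some symmetric $q$-congruences*, arXiv:1601.03934.

[PTW] H. Pan, R. Tauraso and C. Wang, *A local-global theorem for $p$-adic supercongruences*, J. Reine Angew. Math. 790 (2022), 53–83; arXiv:1909.08183.

[RV] F. Rodriguez-Villegas, *Hypergeometric families of Calabi–Yau manifolds*, in: Calabi–Yau Varieties and Mirror Symmetry (Toronto, 2001), Fields Inst. Commun. 38, Amer. Math. Soc., 2003, 223–231.

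[S1] Z.-H. Sun, *Congruences concerning Legendre polynomials*, Proc. Amer. Math. Soc. 139 (2011), 1915–1929.

[S2] Z.-H. Sun, *Generalized Legendre polynomials and related congruences modulo $p^2$*, arXiv:1101.5386. See also *Generalized Legendre polynomials and related supercongruences*, J. Number Theory 143 (2014), 293–319.

[Su] Z.-W. Sun, *Supercongruences involving products of two binomial coefficients*, Finite Fields Appl. 22 (2013), 24–44.
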